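\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ff}{{\boldsymbol{f}}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Lb}{\overline{\mathcal{L}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}

\begin{document}

\title[Random iterations and Cauchy determinants]
{Canonical heights and small points for random iterations via Cauchy determinants}
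\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Kawaguchi's theorems on canonical heights for bounded sequences of morphisms and on equidistribution of their small points on $\PP^1$. The second comes from applying the product formula and the Schwarz lemma to a Cauchy determinant.
\end{abstract}

\maketitle

\section*{Introduction}

The canonical height of a polarized morphism, due to Call--Silverman \cite{CS} and Zhang \cite{Zh}, measures the growth of heights along orbits. Kawaguchi \cite{Ka} extended it to random iterations, where the morphism may change at every step. He also proved that, on $\PP^1$, points of small canonical height are equidistributed with respect to the Green current of Forn{\ae}ss--Weickert \cite{FW}. In this paper we prove both results in full by elementary arguments.

Fix a number field $K$, a projective variety $X$ over $K$, a line bundle $L$ on $X$, and a Weil height $h$ for $L$. We consider sequences $\ff=(f_i)_{i\geq1}$ of $K$-morphisms $f_i\colon X\to X$ with $f_i^*L\simeq L^{\otimes d_i}$, where the $d_i\geq2$ are integers. Such a sequence is \emph{bounded} if
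\[
c(\ff):=\sup_{i,\,x}\left|\frac{1}{d_i}h(f_i(x))-h(x)\right|<+\infty .
\]
Write $S(\ff)=(f_{i+1})_{i\geq1}$. We fix notation in \S\ref{sec:prelim} and prove the existence theorem \cite[Theorems~A, 2.3 and 4.2]{Ka} in \S\ref{sec:heights}.

\begin{IntroTheorem}[cf. Theorem~\ref{thm:heights}]\label{thm:A}
Exactly one family of functions $\hh_\ff\colon X(\Kb)\to\RR$, indexed by the bounded sequences, satisfies
\[
|\hh_\ff-h|\leq 2c(\ff),\qquad \hh_{S(\ff)}\circ f_1=d_1\hh_\ff .
\]
It does not depend on $h$. For ample $L$, the function $\hh_\ff$ is non-negative, and its zeros are the points with finite forward orbit. For ample $L$ there is also a version for subvarieties.
\end{IntroTheorem}

The idea here is still Tate's. We replace his series by nested intervals, and read every assertion off one characterization of $\hh_\ff(x)$. That is a modest saving. The substantial simplification concerns the equidistribution theorem \cite[Theorems~D and 7.5]{Ka}, which is the deepest result of \cite{Ka}.

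Take $X=\PP^1$ and $L=\mathcal{O}(1)$, and regard $\Kb$ as a subfield of $\CC$. Let $G(x)$ be the $\Gal(\Kb/K)$-orbit of $x$, and let $[A]$ be the uniform probability measure on a finite set $A$. A sequence of points is \emph{generic} if no point occurs in it infinitely often. We recall the Green current $T_\ff$ in \S\ref{sec:green}, prove two estimates in \S\ref{sec:cauchy}, and obtain the following in \S\ref{sec:equi}.

\begin{IntroTheorem}[cf. Theorem~\ref{thm:equi}]\label{thm:B}
Let $\ff$ be a bounded sequence on $\PP^1$, and let $(x_j)$ be a generic sequence in $\PP^1(\Kb)$ with $\hh_\ff(x_j)\to0$. Then $[G(x_j)]$ converges weakly to a measure that depends only on $\ff$. Under the condition used in \cite{Ka} to define the Green current, this measure is $T_\ff$.
\end{IntroTheorem}

The proof in \cite{Ka} combines the variational principle of Szpiro--Ullmo--Zhang \cite{SUZ} with adelic intersection theory, the arithmetic Riemann--Roch theorem and a bound for analytic torsion. The general theorems of Autissier \cite{Au}, Chambert-Loir \cite{CL1} and Yuan \cite{Yu} also rest on arithmetic intersection theory. The simplest approach known to us is the potential-theoretic one. Favre--Rivera-Letelier \cite{FR} write the height as a sum of local energies on Berkovich lines, and use regularization and positivity of the energy. Baker--Rumely \cite{BR} use an energy minimization principle and a resultant formula for transfinite diameters. A determinant argument of Baker \cite{Ba} (see also \cite{CL2}) makes the bound for the transfinite diameter elementary, but energy minimization is still needed to identify the limit.

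Our proof uses neither intersection theory nor energies, and it needs no local canonical heights or resultants. Put $F=f_n\circ\cdots\circ f_1$. We compare a Galois orbit $A$ with a set $Z=\{z\mid F(z)^k=a\}$ of the same size $N$, whose distribution is evident, by means of
\[
\Delta=\det\left(\frac{1}{x-z}\right)_{x\in A,\ z\in Z}\neq0 .
\]
Suppose that a disc contains $\varepsilon N$ more points of $A$ than a slightly larger disc contains of $Z$. Then the Schwarz lemma gains a factor exponentially small in $N^2$ in the bound for $|\Delta|$. The rows have small height, so this contradicts the product formula. At the finite places we use only the ultrametric inequality.

This use of the Schwarz lemma is borrowed from Laurent's interpolation determinants \cite{La}. Applying the product formula to a determinant formed from a Galois orbit is in the spirit of \cite{BR,Ba}. By Cauchy's product formula for $\Delta$, the number $-2N^{-2}\log|\Delta|$ is the energy of $[A]-[Z]$ in the sense of \cite{FR}. This motivates the choice of $\Delta$, but is not used below.

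Theorem~\ref{thm:B} assumes less than \cite[Theorem~7.5]{Ka} (see Remark~\ref{rmk:compare}). Equidistribution beyond the adelic setting is, however, already available in \cite{MY,Ga,DFT}, and our contribution is the proof. Like \cite{Ka}, we consider equidistribution only in $\PP^1(\CC)$.

\section{Preliminaries}\label{sec:prelim}

For a place $v$ of a number field $E$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\QQ$, and put $n_v=[E_v:\QQ_v]/[E:\QQ]$. Let $e_v=1$ if $v$ is archimedean and $e_v=0$ otherwise. Then $\sum_v n_ve_v=1$, and the product formula reads $\sum_v n_v\log|x|_v=0$ for $x\in E^\times$. The naive height on $\PP^1(\Kb)=\Kb\cup\{\infty\}$ is the Galois-invariant function
\[
h(x)=\sum_v n_v\log^+|x|_v,\qquad h(\infty)=0 .
\]

Two Weil heights for the same line bundle $L$ on $X$ differ by a bounded function. If $L$ is ample, they are bounded below and satisfy Northcott's theorem: only finitely many points have height and degree below given bounds \cite[Theorem~B.3.2]{HS}.

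The rest of this section is needed only for subvarieties. Let $L$ be ample. A \emph{model} $(\calX,\Lb)$ consists of an integral flat projective $O_K$-scheme extending $X$ and a $C^\infty$ hermitian $\QQ$-line bundle extending $L$. If a subvariety $Y\subset X_{\Kb}$ is defined over a finite extension $K'$ of $K$ and has closure $\mathcal{Y}$ in $\calX_{O_{K'}}$, its height is
\[
h_{(\calX,\Lb)}(Y)=
\frac{\adeg\bigl(\widehat{c}_1(\Lb|_{\mathcal{Y}})^{\dim Y+1}\bigr)}
{[K':\QQ]\,(\dim Y+1)\deg_LY}.
\]
On points this is a Weil height for $L$. The heights given by two models differ by a bounded function of $Y$ \cite[Proposition~3.2.2]{BGS}. For a model induced by a projective embedding and the Fubini--Study metric, the height is non-negative \cite[Proposition~3.2.4]{BGS}. Hence it is bounded below for every model.

\section{Canonical heights of points and subvarieties}\label{sec:heights}

Throughout the paper we write $F_n=f_n\circ\cdots\circ f_1$ and $D_n=d_1\cdots d_n$, with $F_0=\mathrm{id}$ and $D_0=1$.

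\begin{Lemma}\label{lem:nested}
Let $\Omega$ be a set and $h\colon\Omega\to\RR$ a function. Suppose that maps $f_i\colon\Omega\to\Omega$ and numbers $d_i\geq2$ satisfy $|d_i^{-1}h\circ f_i-h|\leq c$ for all $i$. Then for each $x\in\Omega$ there is exactly one real number $t$ such that $h(F_n(x))-D_nt$ is bounded in $n$. Denoting it by $\hh_\ff(x)$, we have
\begin{equation}\label{eq:basic}
\bigl|h(F_n(x))-D_n\hh_\ff(x)\bigr|\leq2c\qquad(n\geq0).
\end{equation}
\end{Lemma}

\begin{proof}
Let $I_n$ be the non-empty compact interval of all $t$ with $|h(F_n(x))-D_nt|\leq2c$. If $t\in I_{n+1}$, then
\[
|h(F_n(x))-D_nt|\leq c+\frac{|h(F_{n+1}(x))-D_{n+1}t|}{d_{n+1}}\leq2c .
\]
So the $I_n$ are nested and have a common point. Uniqueness holds because $D_n\to\infty$.
\end{proof}

We apply the lemma in two cases:
\begin{enumerate}
\item[(P)] $\Omega=X(\Kb)$, and $h$ is a Weil height for $L$;
\item[(V)] $L$ is ample, $\Omega$ is the set of subvarieties of $X_{\Kb}$, and $h=h_{(\calX,\Lb)}$.
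\end{enumerate}
In each case $c(\ff)$ and boundedness are defined as in the introduction, with $x$ running over $\Omega$. Boundedness is unaffected by a bounded change of $h$.

\begin{Theorem}\label{thm:heights}
In each of the cases \textup{(P)} and \textup{(V)}, the following hold.
\begin{enumerate}
\item[(1)] Exactly one family of functions $\hh_\ff\colon\Omega\to\RR$, indexed by the bounded sequences, satisfies
\[
\textup{(i)}\quad|\hh_\ff-h|\leq2c(\ff),\qquad\qquad
\textup{(ii)}\quad\hh_{S(\ff)}\circ f_1=d_1\hh_\ff .
\]
It does not depend on the Weil height or the model. The function of case \textup{(V)} restricts on points to that of case \textup{(P)}.
\item[(2)] Let $L$ be ample. Then $\hh_\ff\geq0$, and $\hh_\ff(x)=0$ whenever the orbit $\{F_n(x)\mid n\geq0\}$ is finite. In case \textup{(P)}, conversely, $\hh_\ff(x)=0$ implies that the orbit is finite.
\end{enumerate}
\end{Theorem}

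\begin{proof}
(1) Take $\hh_\ff$ from Lemma~\ref{lem:nested}. Then (i) is the case $n=0$ of \eqref{eq:basic}. The sequence $h(F_n(x))-D_n\hh_\ff(x)$ stays bounded when its first term is deleted, which gives (ii). It also stays bounded under a bounded change of $h$, which gives the last two assertions. If a family $h'_\ff$ satisfies (i) and (ii), then
\[
|h(F_n(x))-D_nh'_\ff(x)|=|(h-h'_{S^n(\ff)})(F_n(x))|\leq2c(\ff),
\]
so $h'_\ff=\hh_\ff$.

(2) Since $h$ is bounded below, \eqref{eq:basic} gives $\hh_\ff\geq0$. By definition, $\hh_\ff(x)=0$ means that $h$ is bounded on the orbit of $x$, and this holds for a finite orbit. In case (P) the orbit lies in $X(K(x))$, so Northcott's theorem gives the converse.
\end{proof}

\section{Green currents}\label{sec:green}

From now on $X=\PP^1$, $L=\mathcal{O}(1)$, $h$ is the naive height, and $\Kb\subset\CC$. Let $\lambda$ be the uniform probability measure on the unit circle. For a rational function $F$ of degree $D\geq1$, let $\nu_F=D^{-1}F^*\lambda$. Thus, for continuous $\varphi$ on $\PP^1(\CC)$,
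\begin{equation}\label{eq:nu}
\int\varphi\,d\nu_F=\int\Bigl(\frac1D\sum_{F(z)=w}\varphi(z)\Bigr)d\lambda(w).
\end{equation}
The sum counts multiplicities and is a continuous function of $w$.

Condition (C-ii) of \cite[\S7]{Ka} says that the $f_i$ have homogeneous lifts $\Phi_i\colon\CC^2\to\CC^2$ with
\begin{equation}\label{eq:lifts}
\sup_{i,\ u\neq0}\left|\frac1{d_i}\log\|\Phi_i(u)\|-\log\|u\|\right|<+\infty,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. In that case Lemma~\ref{lem:nested}, applied to $\log\|\cdot\|^2$ on $\CC^2\setminus\{0\}$, shows that
$g_n=D_n^{-1}\log\|\Phi_n\circ\cdots\circ\Phi_1\|^2$
converges uniformly to a function $g$. The \emph{Green current} $T_\ff$ is defined by $\pi^*T_\ff=dd^cg$, where $\pi\colon\CC^2\setminus\{0\}\to\PP^1(\CC)$ is the projection. We use the following standard description of it.

\begin{Lemma}\label{lem:green}
If \eqref{eq:lifts} holds, then $\nu_{F_n}\to T_\ff$ weakly.
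\end{Lemma}

\begin{proof}
Define $g_n'$ like $g_n$, but with the maximum norm. Then $|g_n'-g_n|\leq(\log2)/D_n$, so $g'_n\to g$ uniformly. Since $dd^c\log\max(|u_0|,|u_1|)^2=\pi^*\lambda$, we have $dd^cg_n'=\pi^*\nu_{F_n}$. Hence the probability measures $\nu_{F_n}$ converge to $T_\ff$ as distributions, and therefore weakly.
\end{proof}

\section{Cauchy determinants}\label{sec:cauchy}

For a finite set $Z\subset\Kb$ and $x\in\Kb\setminus Z$, put
\[
M_v(x)=\max\Bigl(1,\ \max_{z\in Z}\frac1{|x-z|_v}\Bigr),\qquad
h_Z(x)=\sum_vn_v\log M_v(x).
\]
Here $v$ runs over the places of a number field containing $K$, $x$ and $Z$; the sum does not depend on that field. Thus $h_Z(x)$ is the height of the row $(1/(x-z))_{z\in Z}$. Let $B(b,r)\subset\CC$ be the open disc with center $b$ and radius $r$, and $\overline B(b,r)$ its closure.

\begin{Lemma}\label{lem:det}
Let $A,Z\subset\Kb$ be disjoint $\Gal(\Kb/K)$-stable sets, each with $N\geq1$ elements. For $b\in\CC$ and $0<r<R$, put
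\[
m=\max\bigl(0,\ \#(A\cap B(b,r))-\#(Z\cap B(b,R))\bigr).
\]
Then, with a constant $C\geq1$ depending only on $r$ and $R$,
\[
\frac{m(m-1)}{4[K:\QQ]}\log\frac Rr\ \leq\ \sum_{x\in A}h_Z(x)+N\log(CN).
\]
\end{Lemma}

\begin{proof}
We may assume $m>0$. The determinant $\Delta=\det(1/(x-z))_{x\in A,\,z\in Z}$ is non-zero, because a non-trivial linear combination of the $N$ functions $1/(t-z)$ has at most $N-1$ zeros in $\CC\setminus Z$.

\smallskip
\textbf{Step 1: the Schwarz lemma.} Put $\rho=\sqrt{R/r}$ and $C=\max(1,(R-\rho r)^{-1})$. Define $M(x)$ like $M_v(x)$, using the absolute value of $\CC$. We show that
\begin{equation}\label{eq:schwarz}
|\Delta|\leq\rho^{-m(m-1)/2}\,N!\,C^N\prod_{x\in A}M(x).
\end{equation}
This is a statement about complex numbers which is invariant under translation, so we take $b=0$. Call $x\in A$ \emph{inner} if $|x|<r$, and call $z\in Z$ \emph{outer} if $|z|\geq R$. If $q$ columns are not outer, then $q+m$ rows are inner.

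Let $\Delta(s)$ be the determinant obtained by replacing $1/(x-z)$ with $1/(sx-z)$ whenever $x$ is inner and $z$ is outer. For $|s|\leq\rho$ the new entries are holomorphic and at most $C$ in modulus. So
\[
\Delta(1)=\Delta,\qquad |\Delta(s)|\leq N!\,C^N\prod_{x\in A}M(x)\quad(|s|\leq\rho).
\]
By the geometric series, the row of an inner point $x$ equals
\[
u_x-\sum_{\ell\geq0}s^\ell x^\ell w_\ell .
\]
Here $u_x$ is supported on the $q$ columns that are not outer. The vector $w_\ell$ has entry $z^{-\ell-1}$ in each outer column $z$ and $0$ elsewhere, and does not depend on $x$.

Expand $\Delta(s)$ by multilinearity in the inner rows. A non-zero term uses at most $q$ of the vectors $u_x$. It therefore uses at least $m$ of the vectors $w_\ell$, with distinct indices $\ell$. Hence $\Delta(s)$ vanishes at $s=0$ to order at least $0+1+\cdots+(m-1)$. The maximum principle for $\Delta(s)/s^{m(m-1)/2}$ on $|s|\leq\rho$ gives \eqref{eq:schwarz}.

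\smallskip
\textbf{Step 2: the product formula.} Let $E=K(A\cup Z)$. At every place $v$ of $E$ we have the trivial bound
\[
|\Delta|_v\leq(N!\,C^N)^{e_v}\prod_{x\in A}M_v(x).
\]
Each of the $[E:K]$ embeddings $E\to\CC$ over $K$ permutes $A$ and $Z$. At the corresponding places, therefore, $|\Delta|_v=|\Delta|$ and $\prod_xM_v(x)=\prod_xM(x)$, and \eqref{eq:schwarz} improves the trivial bound by the factor $\rho^{-m(m-1)/2}$. The weights $n_v$ of these places add up to at least $[E:K]/[E:\QQ]=1/[K:\QQ]$. Thus
\[
0=\sum_vn_v\log|\Delta|_v\leq\sum_{x\in A}h_Z(x)+N\log(CN)-\frac{m(m-1)}{2[K:\QQ]}\log\rho .\qedhere
\]
\end{proof}

Next we bound the heights of the rows, by a form of Liouville's inequality.

\begin{Lemma}\label{lem:rows}
Let $F\in K(t)$ have degree $D\geq1$. Let $k$ and $a$ be positive integers, and put $Z=\{z\in\Kb\mid F(z)^k=a\}$. If $x\in\Kb\setminus Z$ is not a pole of $F$, then
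\[
h_Z(x)\leq k\,h(F(x))+D\,h(x)+\log(C_Fka),
\]
where $C_F\geq1$ depends only on $F$.
\end{Lemma}

\begin{proof}
We may assume $Z\neq\emptyset$. Write $F=P/Q$, where $P,Q\in O_K[t]$ have degree at most $D$ and no common root. Let $z\in Z$, and put $y=F(x)$, $w=F(z)$ and $p=P-wQ$. Since $w^k=a$, the number $w$ is an algebraic integer whose conjugates all have modulus $a^{1/k}\geq1$. So the Taylor coefficients $p_i=p^{(i)}(x)/i!$ satisfy
\[
|p_i|_v\leq(C_1a^{1/k})^{e_v}\max(1,|x|_v)^D\qquad(0\leq i\leq D),
\]
where $C_1\geq1$ depends only on $P$ and $Q$. Because $p(z)=0$, we have
\[
Q(x)(y-w)=p_0=-\sum_{i=1}^Dp_i\,(z-x)^i .
\]
Use the middle expression if $|x-z|_v\geq1$, and the last one otherwise. With $C_F=DC_1$ this gives
\[
|Q(x)(y-w)|_v\leq(C_Fa^{1/k})^{e_v}\max(1,|x|_v)^D\min(1,|x-z|_v).
\]
Multiply this by
\[
\Bigl|\sum_{i=0}^{k-1}y^iw^{k-1-i}\Bigr|_v\leq(ka^{(k-1)/k})^{e_v}\max(1,|y|_v)^k,
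\]
and take for $z$ a point of $Z$ nearest to $x$ at $v$. We obtain
\[
|Q(x)(y^k-a)|_v\,M_v(x)\leq(C_Fka)^{e_v}\max(1,|x|_v)^D\max(1,|y|_v)^k .
\]
The number $Q(x)(y^k-a)$ is non-zero and independent of $v$, so the product formula yields the lemma.
\end{proof}

\section{Equidistribution of small points on $\PP^1$}\label{sec:equi}

We first combine the two lemmas for a single rational function.

\begin{Proposition}\label{prop:discs}
Let $x_j\in\Kb$ be points of bounded height such that $\#G(x_j)\to\infty$ and $[G(x_j)]$ converges weakly to a measure $\mu$ on $\PP^1(\CC)$. Let $F\in K(t)$ have degree $D\geq1$, and suppose that $\limsup_jh(F(x_j))\leq\eta D$. Then for $b\in\CC$ and $0<r<R$,
\[
\mu(B(b,r))\leq\nu_F(\overline B(b,R))+\sqrt{\frac{4[K:\QQ]\,\eta}{\log(R/r)}} .
\]
\end{Proposition}

\begin{proof}
Fix a set $A_0$ of $D$ rational numbers that are not poles of $F$. Let $V$ be the finite set made up of $F(A_0)$, $F(\infty)$ and the critical values of $F$. For large $j$, the orbit $G(x_j)$ contains no pole of $F$ and no point of $A_0$. For such $j$, put $k=\lceil\#G(x_j)/D\rceil$ and $N=kD$, and enlarge $G(x_j)$ to a set $A$ of $N$ elements by adding points of $A_0$. Choose an integer $a$ with $1\leq a\leq\#V+2$ that is not the $k$-th power of an element of $V\cup\{F(x_j)\}$, and put
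\[
Z=\{z\in\Kb\mid F(z)^k=a\}.
\]
By the choice of $a$, each $k$-th root of $a$ has $D$ distinct preimages in $\Kb$, none of which lies in $A$. So $A$ and $Z$ are disjoint Galois-stable sets of $N$ elements.

Let $j\to\infty$. Then $[A]\to\mu$, since fewer than $D$ points were added. As $k\to\infty$ and $a$ is bounded, the $k$-th roots of $a$ equidistribute with respect to $\lambda$, so $[Z]\to\nu_F$ by \eqref{eq:nu}. With $m$ as in Lemma~\ref{lem:det}, weak convergence gives
\[
\mu(B(b,r))-\nu_F(\overline B(b,R))\leq\liminf_{j\to\infty}\frac mN .
\]
On the other hand, Lemma~\ref{lem:rows} gives
\[
\sum_{x\in A}h_Z(x)\leq\frac{N^2}{D}\,h(F(x_j))+O(N\log N),
\]
where the added points contribute $O(N)$. By Lemma~\ref{lem:det},
$\limsup_j(m/N)^2\leq4[K:\QQ]\,\eta/\log(R/r)$.
\end{proof}

\begin{Theorem}\label{thm:equi}
Let $\ff$ be a bounded sequence of morphisms of $\PP^1$ over $K$, and let $(x_j)$ be a generic sequence in $\PP^1(\Kb)$ with $\hh_\ff(x_j)\to0$. Then the sequences $([G(x_j)])_j$ and $(\nu_{F_n})_n$ converge weakly to the same probability measure on $\PP^1(\CC)$. If \eqref{eq:lifts} holds, this measure is $T_\ff$.
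\end{Theorem}

\begin{proof}
The probability measures on $\PP^1(\CC)$ form a compact metrizable space. By this and Lemma~\ref{lem:green}, it suffices to show that $\mu=\nu$ whenever $\mu$ is a cluster point of the first sequence and $\nu$ is a cluster point of the second. Passing to a subsequence, we assume that $[G(x_j)]\to\mu$.

By \eqref{eq:basic},
\[
\limsup_{j\to\infty}h(F_n(x_j))\leq2c(\ff)\qquad(n\geq0).
\]
In particular $h(x_j)$ is bounded. Genericity and Northcott's theorem then give $\#G(x_j)\to\infty$, and we may assume $x_j\neq\infty$. The mean of $\log^+|\cdot|$ over $G(x_j)$ is at most $[K:\QQ]\,h(x_j)$, hence bounded, so $\mu(\CC)=1$.

Apply Proposition~\ref{prop:discs} with $F=F_n$ and $\eta=2c(\ff)/D_n$. Letting $n\to\infty$ along a subsequence with $\nu_{F_n}\to\nu$, we get $\mu(B(b,r))\leq\nu(\overline B(b,R))$ for all $0<r<R$. Letting $r$ and $R$ increase to a given $\varepsilon>0$, we find
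\[
\mu(B(b,\varepsilon))\leq\nu(B(b,\varepsilon))\qquad(b\in\CC,\ \varepsilon>0).
\]
Let $\varphi\geq0$ be continuous with compact support in $\CC$. Multiply the last inequality by $\varphi(b)/(\pi\varepsilon^2)$ and integrate in $b$ with respect to area. By Fubini's theorem, $\int\varphi_\varepsilon\,d\mu\leq\int\varphi_\varepsilon\,d\nu$, where $\varphi_\varepsilon(t)$ is the mean of $\varphi$ over $B(t,\varepsilon)$. Letting $\varepsilon\to0$ shows that $\mu\leq\nu$ on $\CC$. Both are probability measures and $\mu(\CC)=1$, so $\mu=\nu$.
\end{proof}

\begin{Remark}\label{rmk:compare}
The hypotheses on $\ff$ in \cite[Theorem~7.5]{Ka} are (C-ii), which is \eqref{eq:lifts}, and an adelic boundedness condition (C-i). The latter implies that $\ff$ is bounded, as it must for $\hh_\ff$ to be defined. Here is a direct check.

Condition (C-i) provides a model $(\calX,\Lb)$ and hermitian $\QQ$-line bundles $\Mb_i$ on $\Spec(O_K)$ of bounded arithmetic degree, with the following property. After pull-back to a common model, a positive multiple of each of $\Mb_i\pm(d_i^{-1}f_i^*\Lb-\Lb)$ has a section of norm at most $1$ with no zero on the generic fiber. Such a section makes the associated height non-negative at every algebraic point. Hence
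\[
\left|\frac1{d_i}h_{(\calX,\Lb)}(f_i(x))-h_{(\calX,\Lb)}(x)\right|\leq\frac{\adeg(\Mb_i)}{[K:\QQ]},
\]
and $\ff$ is bounded. Thus Theorem~\ref{thm:equi} contains \cite[Theorems~D and 7.5]{Ka}.
\end{Remark}

\end{document}
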